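\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\LL{{\mathbb L}}
\def\Qb{\overline{\mathbb Q}}
\def\M{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\G{{\mathcal G}}
\def\map{\mathrm{map}}
\def\Sec{\mathrm{Sec}}
\def\Der{\mathrm{Der}}
\def\Hom{\mathrm{Hom}}
\def\Lie{\mathrm{Lie}}
\def\GL{\mathrm{GL}}
\def\rank{\mathrm{rank}}

\begin{document}

\title[Function Spaces with Non-Nilpotent Target]
{Rank of the Fundamental Group of a Function Space with Non-Nilpotent Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
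We compute the rank of the fundamental group of a component of $\map(X,Y)$, for $X$ a finite complex, without assuming that $Y$ is nilpotent. In the nilpotent case, Lupton and Smith showed that the rank is the dimension of the first homology of a complex of derivations. In its place we find the kernel of a regulator map on this homology, defined by logarithms of the eigenvalues of $\pi_1(Y)$ on the equivariant minimal model. The formula applies, for instance, whenever $\pi_1(Y)$ is virtually polycyclic and the higher homotopy groups of $Y$ are finitely generated. Among all targets for which the rank is always finite, we determine exactly those for which the formula holds, and those for which the regulator may be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A group has \emph{finite rank} if it has a finite subnormal series in which each factor is locally finite or infinite cyclic. The number of infinite cyclic factors is the \emph{rank}, or Hirsch length, of the group. For a finitely generated nilpotent group it is the dimension of the rationalization. We say that a connected space $Y$ has finite rank if each $\pi_n(Y)$, $n\geq1$, does.

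Let $X$ be a finite connected complex, and let $\map(X,Y;f)$ be the component of $f\colon X\to Y$ in the space of unbased maps. Since $\pi_1(\map(S^{n-1},Y;0))=\pi_n(Y)\rtimes\pi_1(Y)$ for $n\geq 2$, the group $\pi_1(\map(X,Y;f))$ can have finite rank for all $X$ and $f$ only if $Y$ has finite rank. This paper studies the rank on that whole class of targets.

For nilpotent $X$ and $Y$ of finite type, Lupton and Smith \cite{LS} proved that
\begin{equation}\label{eq:LS}
\rank\big(\pi_1(\map(X,Y;f))\big)=\dim_\Q H_1\big(\Der(\M_Y,\M_X;\M_f)\big),
\end{equation}
where $\M_f$ is the Sullivan model of $f$. Buijs and Murillo \cite{BM} described the Whitehead products in terms of these derivations. The $L_\infty$-models of Berglund \cite{Be}, Buijs, F\'elix and Murillo \cite{BFM} and Lazarev \cite{La} give the whole rationalized fundamental group, again for nilpotent targets. The recent model of Campos and Fuentes \cite{CF} allows any $Y$, but it describes maps into the Bousfield--Kan completion $\Q_\infty Y$, and these do not determine the rank (Example~\ref{ex:torus}). Non-nilpotent spaces do have equivariant minimal models \cite{KPT,Pr,Mo}, and Moriya \cite{Mo} used them to model the components of a free loop space that correspond to central classes. However, \eqref{eq:LS} is false for these models, even when $Y$ is a closed manifold with fundamental group $\Z$. We now describe the correction that is needed.

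Let $Y$ have finite rank. Put $\Gamma=\pi_1(Y)$ and $\pi=\pi_1(X)$, and replace $Y$ by its Postnikov section of degree $\dim X+2$, which does not change $\pi_1(\map(X,Y;f))$. The equivariant minimal model of $Y$, reviewed in Section~\ref{sec:models}, is a minimal Sullivan algebra $\M_Y=(\Lambda W,d)$ with a semisimple action $\rho$ of $\Gamma$ and an equivariant map to the algebra $A(\widetilde Y)$ of rational polynomial forms on the universal cover. The map $f$ induces a $\pi$-equivariant map $\M_f\colon\M_Y\to A(\widetilde X)$. Write $H_q(f)$ for the homology of the complex of $\pi$-equivariant $\M_f$-derivations $\M_Y\to A(\widetilde X)$.

The group $\rho(\Gamma)$ has a torsion-free abelian normal subgroup $D$ of finite index, and $D_\Q=D\otimes\Q$ does not depend on the choice of $D$. The subspace $\Hom(D,\Q)$ of $H^1(\rho^{-1}(D);\Q)$ is represented by a space of cocycles in $W^1$. A derivation cycle $\theta$ of degree one takes these cocycles to constants, and so defines a $\pi$-invariant element $\bar\theta\in D_\Q$.

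Put $\LL=\Qb^{\times}\otimes_\Z\Qb$ and $[\lambda]=\lambda\otimes1$. Thus $[\lambda]$ is a universal logarithm of the algebraic number $\lambda$, and it vanishes only at roots of unity. For $t\in D$, let $\log t\colon\M_Y\to\M_Y\otimes_\Q\LL$ be the derivation that multiplies the $\lambda$-eigenspace of $t$ in $\M_Y\otimes\Qb$ by $[\lambda]$. This is additive in $t$, so it extends to $D_\Q$. The \emph{regulator} of $f$ is the $\Q$-linear map
$$R_f\colon H_1(f)\longrightarrow H_0(f)\otimes_\Q\LL,\qquad R_f[\theta]=[\M_f\circ\log\bar\theta].$$

Finally, let $\tau(\Gamma)$ be the largest locally finite normal subgroup of $\Gamma$. We say that $Y$ has \emph{finite torsion orbits} if each element of $\Gamma$ acts with finite orbits on $\tau(\Gamma)$ and on the torsion subgroup of each $\pi_n(Y)$, $n\geq2$. This holds if $Y$ is nilpotent. It also holds if these torsion groups are finite, for instance if $\Gamma$ is virtually polycyclic and each $\pi_n(Y)$ is finitely generated. Our main result is the following.

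\begin{introtheorem}\label{thm:main}
Let $X$ be a finite connected complex, $Y$ a connected CW complex of finite rank, and $f\colon X\to Y$ a map. Then $\pi_1(\map(X,Y;f))$ has finite rank, and
$$\rank\big(\pi_1(\map(X,Y;f))\big)\leq\dim_\Q\ker R_f.$$
Equality holds if $Y$ has finite torsion orbits.
\end{introtheorem}

When $Y$ is nilpotent, $\rho$ is trivial and $R_f=0$, and we recover \eqref{eq:LS}. Our second result gives the exact range of both formulas.

\begin{introtheorem}\label{thm:sharp}
Let $Y$ be a connected CW complex of finite rank.
\begin{enumerate}
\item[(a)] Equality holds in Theorem~\ref{thm:main} for all $X$ and $f$ if and only if $Y$ has finite torsion orbits. Otherwise there are two maps $S^1\vee S^n\to Y$, for some $n$, with homotopic models but different ranks.
\item[(b)] The rank equals $\dim_\Q H_1(f)$ for all $X$ and $f$ if and only if $Y$ has finite torsion orbits and $\pi_1(Y)$ acts through a finite group on each degree of the minimal model of $Y$.
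\end{enumerate}
\end{introtheorem}

\begin{remark}
The proof gives more than the rank. Theorems~\ref{thm:algebra} and~\ref{thm:sections} describe a subgroup of finite index in the fundamental group up to torsion and extraction of roots, and they apply to spaces of sections. This allows us to treat targets with arbitrary fundamental group, provided that the centralizer of $f_\#(\pi)$ has finite rank (Theorem~\ref{thm:centralizer}). We do not treat targets for which some $\pi_n(Y)\otimes\Q$ is infinite dimensional. There the rank is not in general a rational invariant of $f$, even for $Y=S^1\vee S^2$ (Example~\ref{ex:wedge}).
\end{remark}

\begin{remark}
As in \cite{LS}, we argue by induction along a Postnikov tower, a method due to Thom \cite{Th}. The models of Section~\ref{sec:models} are fibrewise versions of those in \cite{Pr,Mo}; compare \cite{GHT}. The comparison in Section~\ref{sec:proofs} extends the localization theorems for nilpotent targets and fibres in \cite{HMR,Sc,Mol}. The regulator comes from a further step, Proposition~\ref{prop:stabilizer}, which identifies the stabilizer of a homotopy class in an algebraic torus.
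\end{remark}

The paper is organized as follows. Section~\ref{sec:examples} gives three examples that explain the form of Theorem~\ref{thm:main}. In Section~\ref{sec:models} we construct models, and in Section~\ref{sec:derivations} we compute the algebraic counterpart of the fundamental group. The two theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:consequences} contains some consequences, including a formula with ordinary real logarithms in the polycyclic case.

We pass freely between spaces and simplicial sets. For a finite-dimensional rational $\pi_1(Z)$-module $V$, we write $A(Z;V)=(A(\widetilde Z)\otimes V)^{\pi_1(Z)}$. This complex computes $H^*(Z;V)$. We put $\Omega_q=A(\Delta^q)$, and $\Sec(E)$ denotes the space of sections of a fibration $E\to X$. A \emph{power} of a group element always has positive exponent.

\section{Three Examples}\label{sec:examples}

The ranks in this section are computed directly from the evaluation fibration. For $f\in\pi_3(Y)$ it gives an exact sequence
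\begin{equation}\label{eq:evaluation}
\pi_4(Y)\longrightarrow\pi_1(\map(S^3,Y;f))\longrightarrow\{\gamma\in\Gamma:\gamma f=f\}\longrightarrow1.
\end{equation}

\begin{example}\label{ex:torus}
Regard $S^3$ as the group of unit quaternions, and let $Y$ be the mapping torus of the diffeomorphism $(x,y)\mapsto(x^2y,xy)$ of $S^3\times S^3$. A generator $t$ of $\Gamma=\Z$ acts on $\pi_3(Y)=\Z^2$ with eigenvalues $\lambda^{\pm1}$, where $\lambda=(3+\sqrt5)/2$. By \eqref{eq:evaluation}, the group $\pi_1(\map(S^3,Y;f))$ is finite if and only if $f$ is essential.

The model is $\Lambda(z,w_1,w_2)$, with $|z|=1$, $|w_i|=3$ and $d=0$. For every $f$ the space $H_1(f)$ is one-dimensional, spanned by the derivation $z\mapsto1$. So \eqref{eq:LS} fails. We have $H_0(f)=\pi_3(Y)\otimes\Q$, and $R_f$ sends the generator to $\pm(f_+-f_-)\otimes[\lambda]$, where $f_\pm$ are the eigencomponents of $f$. This vanishes only when $f=0$. Note also that $Y$ has the rational cohomology of $S^1\times S^6$, so every $f$ becomes inessential in $\Q_\infty Y$.
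\end{example}

\begin{example}\label{ex:units}
Let $k,l\geq2$ be integers. Let $Y$ be a fibration over the $2$-torus with fibre $K(\Z[1/kl],3)$, the generators of $\Z^2$ acting by multiplication by $k$ and $l$. For essential $f\colon S^3\to Y$, the fundamental group is $\{(i,j)\in\Z^2:k^il^j=1\}$. So the rank detects multiplicative dependence of $k$ and $l$. Here $H_1(f)=\Q^2$ and $R_f(i,j)=\pm f\otimes(i[k]+j[l])$. The real linear form $i\log k+j\log l$ always has a one-dimensional kernel on $\R^2$, which is why we use $\LL$.
\end{example}

\begin{example}\label{ex:wedge}
Let $Y=S^1\vee S^2$ and $X=\R P^2$. The based maps that are trivial on $\pi_1$ are classified by $H^2(X;\pi_2(Y))=(\Z/2)[t^{\pm1}]$. They all become inessential after rationalizing the universal cover of $Y$. Their components in the based function space have locally finite fundamental groups, since the reduced cohomology of $X$ with constant coefficients is killed by $2$. Hence the rank of $\pi_1(\map(X,Y;f))$ is the rank of the stabilizer of $f$ in $\Gamma=\langle t\rangle$. This is $1$ for $f=0$, and $0$ for the other classes.
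\end{example}

\section{Minimal Models in the Non-Nilpotent Setting}\label{sec:models}

We collect some facts about groups. Rank is additive in extensions. A subgroup containing a power of every element has the same rank as the whole group, as one sees by intersecting it with a series. By theorems of Mal'cev and of Hillman and Linnell (see \cite{HL,We}), a group $\Gamma$ of finite rank has characteristic subgroups $\tau(\Gamma)\leq F\leq F'$ such that $F/\tau(\Gamma)$ is torsion-free nilpotent, $F'/F$ is free abelian and $\Gamma/F'$ is finite. Using the upper central series of $F/\tau(\Gamma)$, we obtain a characteristic series from $\Gamma$ down to $\tau(\Gamma)$ with finite or torsion-free abelian factors.

Torsion subgroups of $\GL_k(\Q)$ are finite. Semisimplicity of finite-dimensional rational representations is preserved by restriction to normal subgroups (Clifford) and by tensor products (Chevalley).

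From now on $X$ is a finite connected simplicial complex with base vertex $x_0$, and $A=A(\widetilde X)$. We consider a Kan fibration $E\to X$ with a section $s$ and with connected fibre $Y$ of finite rank. We assume that $Y$ has only finitely many nonzero homotopy groups. By obstruction theory, killing $\pi_n(Y)$ fibrewise for $n>\dim X+2$ does not change $\pi_1(\Sec(E),s)$. Use $s$ to write $\Pi=\pi_1(E)=\Gamma\rtimes\pi$.

A finite series of $\Pi$-invariant subgroups in each $\pi_n(Y)$ refines the Moore--Postnikov decomposition to a sequence
$$E=E_r\to\cdots\to E_1\to E_0=X,$$
in which $E_j\to E_{j-1}$ has fibre $K(L_j,n_j)$ and $n_1\leq n_2\leq\cdots$. We call this a \emph{tower} if each factor is of one of the following types.
\begin{enumerate}
\item[(T)] $L_j$ is finite, or it is the last term of its series and lies in $\tau(\Gamma)$ or in the torsion subgroup of a higher homotopy group. We put $V_j=0$.
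\item[(F)] $L_j$ is torsion-free abelian, and $V_j=L_j\otimes\Q$ is semisimple over $\Gamma$.
\end{enumerate}
A tower is \emph{adapted} if the series of $\Gamma$ begins with $\Gamma\geq\Gamma_0\geq K$, where $\Gamma/\Gamma_0$ is finite, $D=\Gamma_0/K$ is torsion-free abelian, and $K$ acts trivially on every $V_j$.

\begin{lemma}\label{lem:adapted}
There is an adapted tower.
\end{lemma}

\begin{proof}
Start with the characteristic series of $\Gamma$ above, and with the torsion subgroup in each higher homotopy group. Refine each torsion-free factor $L$ by intersecting it with a $\Pi$-composition series of $L\otimes\Q$. By Clifford's theorem this gives a tower.

Let $\rho$ be the action of $\Gamma$ on $\bigoplus V_j$, and let $K$ be its kernel. The group $\rho(\tau(\Gamma))$ is finite, so $\rho(\Gamma)$ is virtually solvable. It acts semisimply, so the identity component of its Zariski closure is a torus. The intersection of $\rho(\Gamma)$ with this torus is an abelian group of finite rank whose torsion subgroup is finite, of order $e$ say. Its $e$th powers form a torsion-free subgroup $D$, which has finite index in $\rho(\Gamma)$ and is normalized by $\Pi$.

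Put $\Gamma_0=\rho^{-1}(D)$. Replace the series of $\Gamma$ by $\Gamma\geq\Gamma_0\geq K$, followed by the intersection of the old series with $K$. The factors below $K$ are subgroups of the old factors, and $\Gamma$ acts on $D$ through a finite group. So the new tower is adapted.
\end{proof}

Given a tower, let $W_j$ be the dual of $V_j$, placed in degree $n_j$. Put $W=\bigoplus W_j$ and $\M_j=A\otimes\Lambda(W_1\oplus\cdots\oplus W_j)$, with the diagonal action of $\Pi$. Write $\M=\M_r$. A \emph{model} of the tower consists of an equivariant differential on $\M$ extending that of $A$, and compatible equivariant maps of DG $A$-algebras $m_j\colon\M_j\to A(\widetilde E_j)$, with two properties.
\begin{enumerate}
\item We have $d(W_j)\subseteq\M_{j-1}$. We regard $d|_{W_j}$ as a cocycle $\kappa_j\in(\M_{j-1}\otimes V_j)^\Pi$.
\item The form $\omega_j\in A^{n_j}(E_j;V_j)$ given by $m_j|_{W_j}$ restricts to the fundamental class of the fibre $K(L_j,n_j)$.
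\end{enumerate}

\begin{proposition}\label{prop:model}
Every tower has a model such that $(\M_j\otimes V)^\Pi\to A(E_j;V)$ is a quasi-isomorphism for each $j$ and each finite-dimensional $\pi_1(E_j)$-module $V$ that is semisimple over $\Gamma$.
\end{proposition}

\begin{proof}
The case $j=0$ is trivial. Suppose that $m_{j-1}$ has been constructed, and put $L=L_j$ and $n=n_j$. In type (T) there are no new generators. In type (F), the fundamental class transgresses to a class in $H^{n+1}(E_{j-1};V_j)$. By induction this class is represented by $m_{j-1}(\kappa_j)$ for some cocycle $\kappa_j$. By the definition of transgression, the pullback of $m_{j-1}(\kappa_j)$ to $E_j$ has a primitive $\omega_j$ that restricts to the fundamental class. This defines $d$ and $m_j$.

If $n=1$, write $V=V^L\oplus V'$, where $V'$ is the sum of the nontrivial simple $L$-submodules. Since $L$ is abelian or locally finite, $H^*(L;V')=0$, and so $H^*(E_j;V')=0$. Also $(\M_j\otimes V')^\Pi=0$, because $L$ acts trivially on $\M_j$. So for every $n$ we may assume that $V$ is a $\pi_1(E_{j-1})$-module.

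In type (T) the fibre is rationally acyclic, and we are done. In type (F), factor the map as
$$(\M_j\otimes V)^\Pi\longrightarrow\big(A(\widetilde E_{j-1})\otimes\Lambda W_j\otimes V\big)^\Pi\longrightarrow A(E_j;V).$$
Since $H^*(K(L,n);\Q)=\Lambda W_j$, the Serre spectral sequence shows that the second map is a quasi-isomorphism. This is the Hirsch lemma with local coefficients; compare \cite{GHT,Mo}. For the first map, filter by word length in $W_j$ and apply the inductive hypothesis to the modules $\Lambda^iW_j\otimes V$, which are semisimple over $\Gamma$.
\end{proof}

Suppose that $X$ is a point. Then $\M_Y=\M$ is a minimal Sullivan algebra. By Proposition~\ref{prop:model}, it is quasi-isomorphic to the sum of all finite-dimensional semisimple $\Gamma$-submodules of $A(\widetilde Y)$. Thus it is the equivariant minimal model of \cite{Pr,Mo}. By semisimplicity, Sullivan's lifting argument \cite{Su} applies. It shows that $\M_Y$ is unique up to an equivariant isomorphism that respects the map to $A(\widetilde Y)$ up to equivariant homotopy. In particular, $K$ is the kernel of the action on $\M_Y$, and $D$ is as in the introduction. If $Y$ has infinitely many nonzero homotopy groups, its model is the union of the models of its Postnikov sections. If $Y$ is nilpotent, all the $V_j$ are trivial modules, and $\M_Y$ is the ordinary minimal model.

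\section{Derivations and Spaces of Sections}\label{sec:derivations}

Fix an adapted tower and any model of it. Let $G$ be the subgroup of $\pi_1(\Sec(E),s)$ consisting of the loops whose value at $x_0$ lies in $\Gamma_0$. It is normal and has finite index. Replace $E$ by its covering with fundamental group $\Gamma_0\rtimes\pi$. This leaves the model unchanged, removes the first stage of the tower, and makes $G$ the whole fundamental group of the space of sections. After renumbering, we have $L_1=D$ and $W_1=\Hom(D,\Q)$. Since $K$ acts trivially on $\M$, the group $D^\pi$ of $\pi$-invariants acts on $\M$ by $A$-linear automorphisms commuting with $\pi$.

The section gives a $\pi$-equivariant map of DG $A$-algebras $\varphi=s^*\circ m_r\colon\M\to A$. Let $\Der_q(\varphi)$ be the space of $\pi$-equivariant linear maps $\theta\colon\M\to A$ that lower degree by $q$, vanish on $A$, and satisfy
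$$\theta(xy)=\theta(x)\varphi(y)+(-1)^{q|x|}\varphi(x)\theta(y).$$
As a vector space it is $\bigoplus_jA^{n_j-q}(X;V_j)$. The differential is $\delta\theta=d\theta-(-1)^q\theta d$, and we denote the homology by $H_q(\varphi)$. Since $d(W_1)\subseteq A$, a cycle $\theta$ of degree one restricts on $W_1$ to an element $\bar\theta\in H^0(X;D_\Q)=D_\Q^\pi$. As in the introduction, define
$$R_s\colon H_1(\varphi)\to H_0(\varphi)\otimes\LL,\qquad R_s[\theta]=[\varphi\circ\log\bar\theta].$$

Let $\cS_j$ be the simplicial set whose $q$-simplices are the $\pi$-equivariant maps of DG $A$-algebras $\M_j\to A(\widetilde X\times\Delta^q)$. Put $\cS=\cS_r$. Restriction $\cS_j\to\cS_{j-1}$ is a Kan fibration, because restriction of twisted forms from $X\times\Delta^q$ to the product of $X$ with a horn is a surjective quasi-isomorphism. The fibre over a vertex $\psi$ is the simplicial affine space
\begin{equation}\label{eq:fibre}
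\{a\in A^{n_j}(X\times\Delta^\bullet;V_j):da=\psi(\kappa_j)\}.
\end{equation}
Once a vertex of this fibre is chosen, its $i$th homotopy group is $H^{n_j-i}(X;V_j)$ for $i\geq0$.

The same statements hold with $\Omega_q\otimes A$ in place of $A(\widetilde X\times\Delta^q)$. By induction on $j$, the two versions of $\cS_j$ are equivariantly weakly equivalent, and we use either one. Vertices in the same component are called \emph{homotopic}.

Expand the equation $d(\varphi+x)=(\varphi+x)d$ on $W$ in powers of $x$. This makes $\Der_*(\varphi)$, shifted by one degree, into an $L_\infty$-algebra whose Maurer--Cartan simplicial set is $\cS$. It is nilpotent, because the tower is finite and $d(W_j)\subseteq\M_{j-1}$. Berglund \cite[Th.~1.1]{Be} proved that, for a nilpotent $L_\infty$-algebra $\mathfrak g$, multiplication by the volume form of $\Delta^q$ gives an isomorphism from $H_{q-1}(\mathfrak g)$ to the $q$th homotopy group of the Maurer--Cartan simplicial set at $0$. Here $H_0(\mathfrak g)$ carries the Campbell--Hausdorff product. Hence $H_1(\varphi)$ is a finite-dimensional nilpotent Lie algebra, and
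\begin{equation}\label{eq:Berglund}
\exp H_1(\varphi)\cong\pi_1(\cS,\varphi),\qquad H_q(\varphi)\cong\pi_q(\cS,\varphi)\quad(q\geq2).
\end{equation}
The first isomorphism sends $\theta$ to the loop $\varphi+du\cdot\theta$, where $u$ is the coordinate on $\Delta^1$. All this applies to any vertex of any $\cS_j$.

Let $\psi$ be a vertex of $\cS_{j-1}$. Write $(\psi,a)$ for the extension to $\M_j$ given by a form $a$ with $da=\psi(\kappa_j)$, and put
$$B_\psi=\{\theta(\kappa_j)+db:\theta\in\Der_1(\psi),\ \delta\theta=0,\ b\in A^{n_j-1}(X;V_j)\}.$$
This is a space of closed forms. It consists of the restrictions to $W_j$ of those boundaries in $\Der_0(\psi,a)$ that vanish on $\M_{j-1}$.

\begin{lemma}\label{lem:extension}
Two extensions $(\psi,a)$ and $(\psi,a')$ are homotopic if and only if $a'-a\in B_\psi$.
\end{lemma}

\begin{proof}
A homotopy between them projects to a loop at $\psi$. By \eqref{eq:Berglund} and homotopy lifting, we may assume that this loop is $\psi+du\cdot\theta$ for a cycle $\theta$. An extension of the loop to $W_j$ is a form $a(u)+du\cdot b(u)$ satisfying
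$$da(u)=\psi(\kappa_j),\qquad \partial a/\partial u=\theta(\kappa_j)+db(u).$$
Integration over $[0,1]$ gives $a'-a\in B_\psi$. For the converse, take $a(u)$ linear and $b(u)$ constant.
\end{proof}

Let $T\subseteq\GL(W)$ be the Zariski closure of the image of $D^\pi$. It is a $\Q$-group that is diagonalizable over $\Qb$. It acts on $\M$ by $A$-linear automorphisms commuting with $d$ and $\pi$, since these are closed conditions. So each $\xi\in\Lie(T)$ is a derivation of $\M$, and $\varphi\circ\xi$ is a cycle in $\Der_0(\varphi)$.

Suppose that $h\colon\M\to\Omega_1\otimes A$ is a homotopy from $\varphi$ to $\varphi'$. Evaluation at the endpoints maps the complex of $h$-derivations to $\Der_*(\varphi)$ and to $\Der_*(\varphi')$. Filtering by the tower shows that both maps are quasi-isomorphisms. They preserve $\bar\theta$, and they send $h\circ\xi$ to $\varphi\circ\xi$ and $\varphi'\circ\xi$. Therefore the regulator, and the vanishing of $[\varphi\circ\xi]$, depend only on the homotopy class of $\varphi$.

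\begin{proposition}\label{prop:stabilizer}
There are a closed $\Q$-subgroup $T_\varphi\leq T$ and a vertex $\varphi'$, homotopic to $\varphi$ and fixed by $T_\varphi$, with the following properties.
\begin{enumerate}
\item[(i)] An element of $T(\Q)$ preserves the homotopy class of $\varphi$ if and only if it lies in $T_\varphi$.
\item[(ii)] For $\xi\in\Lie(T)$, the cycle $\varphi\circ\xi$ is a boundary if and only if $\xi\in\Lie(T_\varphi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove this for the restriction $\varphi_j$ of $\varphi$ to $\M_j$ by induction on $j$, keeping $T$ fixed. For $j=0$ take the whole of $T$. Suppose that a subgroup $T'$ and a $T'$-fixed vertex $\psi$ have been found for $\varphi_{j-1}$. By homotopy lifting, $\varphi_j$ is homotopic to some $(\psi,a)$.

The group $T'$ acts algebraically on $A^{n_j}(X;V_j)$, through its action on $V_j$. It preserves $B_\psi$, because it fixes $\psi$ and $\kappa_j$. Let $T''\leq T'$ be the stabilizer of the class of $a$ in $A^{n_j}(X;V_j)/B_\psi$. Representations of $T''$ are semisimple, so the coset $a+B_\psi$ contains a $T''$-fixed vector. By Lemma~\ref{lem:extension} we may take $a$ to be this vector. Then $T''$ fixes $(\psi,a)$, which gives the ``if'' parts of (i) and (ii).

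Suppose that $t\in T(\Q)$ preserves the homotopy class of $(\psi,a)$. Then $t\in T'$ by induction, so $t(\psi,a)=(\psi,ta)$. By Lemma~\ref{lem:extension} we have $ta-a\in B_\psi$, that is, $t\in T''$.

Suppose next that $(\psi,a)\circ\xi$ is a boundary. Then so is its restriction $\psi\circ\xi$. Hence $\xi\in\Lie(T')$ and $\psi\circ\xi=0$. Thus $(\psi,a)\circ\xi$ is a boundary that vanishes on $\M_{j-1}$, and its restriction to $W_j$ is $-\xi a$. It follows that $\xi a\in B_\psi$. In characteristic zero this says that $\xi\in\Lie(T'')$.
\end{proof}

Let $D_\varphi\leq D^\pi$ be the stabilizer of the homotopy class of $\varphi$. By (i) it is the preimage of $T_\varphi$. For $t\in D^\pi$, the derivation $\log t$ is the element $\chi\mapsto[\chi(t)]$ of
$$\Lie(T)\otimes_\Q\LL=\Hom(X^*(T),\LL),$$
where $X^*(T)$ is the group of characters over $\Qb$. By (ii), the class $[\varphi\circ\log t]$ vanishes if and only if $[\chi(t)]=0$ for all characters $\chi$ of $T/T_\varphi$. This means that all these values $\chi(t)$ are roots of unity, that is, that a power of $t$ lies in $D_\varphi$. Consequently
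\begin{equation}\label{eq:kernel}
\ker R_s=\{\theta\in H_1(\varphi):\bar\theta\in D_\varphi\otimes\Q\}.
\end{equation}

If $D^\pi$ acts on a simplicial set $Z$ with a vertex $z$, write $\pi_1(Z,z;D^\pi)$ for the fundamental group of the Borel construction. Its elements are pairs $(t,\alpha)$, where $t\in D^\pi$ and $\alpha$ is a homotopy class of paths from $z$ to $tz$. The product is $(t,\alpha)(t',\alpha')=(tt',\alpha\cdot t\alpha')$.

For a path $\alpha$ in $\cS_j$, $j\geq1$, let $\bar\alpha\in D_\Q$ be the integral of the one-form $\alpha|_{W_1}$ along $\{\tilde x_0\}\times\Delta^1$. It is additive, and it is invariant under homotopy and under $D^\pi$. For the loop $\varphi+du\cdot\theta$ it equals $\bar\theta$. We may therefore define the groups
$$\G_j=\{(t,\alpha)\in\pi_1(\cS_j,\varphi_j;D^\pi):\bar\alpha=t\},\qquad\G=\G_r.$$

\begin{theorem}\label{thm:algebra}
With $\varphi'$ as in Proposition~\ref{prop:stabilizer},
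$$\G\cong\{(\exp\theta,t)\in\exp H_1(\varphi')\rtimes D_\varphi:\bar\theta=t\}.$$
This group has rank $\dim_\Q\ker R_s$.
\end{theorem}

\begin{proof}
Moving the base point along a path $\beta$ from $\varphi$ to $\varphi'$ replaces $\alpha$ by $\beta^{-1}\cdot\alpha\cdot t\beta$, which does not change $\bar\alpha$. For any element $(t,\alpha)$ we have $t\in D_\varphi$. Since $D_\varphi$ fixes $\varphi'$, the path $\alpha$ is now a loop. So \eqref{eq:Berglund} gives the stated description.

Let $N$ be the kernel and $I$ the image of the Lie algebra map $H_1(\varphi')\to D_\Q$, $\theta\mapsto\bar\theta$. Then $\G$ is an extension of $D_\varphi\cap I$ by $\exp N$. Its rank is $\dim N+\dim\big((D_\varphi\otimes\Q)\cap I\big)$, which equals $\dim\ker R_s$ by \eqref{eq:kernel}.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

We keep the notation of Section~\ref{sec:derivations} and compare $G$ with $\G$. We use the following observation twice.

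\begin{lemma}\label{lem:orbits}
Let $g$ be an automorphism of a torsion abelian group $B$. If $g$ has finite orbits, then so does each affine map $b\mapsto gb+c$. The hypothesis holds whenever $B$ is a subquotient of some $\Q^k$.
\end{lemma}

\begin{proof}
The affine orbit of $b$ lies in the finite subgroup generated by the $g$-orbits of $b$ and $c$. A subquotient of $\Q^k$ has only finitely many elements of each finite order.
\end{proof}

\begin{theorem}\label{thm:sections}
There is a homomorphism $\mu\colon G\to\G$ with locally finite kernel, and there are isomorphisms $\pi_q(\Sec(E),s)\otimes\Q\cong H_q(\varphi)$ for $q\geq2$. If $Y$ has finite torsion orbits, then every element of $\G$ has a power in the image of $\mu$. Consequently
$$\rank\big(\pi_1(\Sec(E),s)\big)\leq\dim_\Q\ker R_s,$$
with equality if $Y$ has finite torsion orbits.
\end{theorem}

\begin{proof}
For $j\geq1$, let $\widehat E_j\to E_j$ be the covering determined by the image of $K$. Its deck group is $D\rtimes\pi$. Since $K$ acts trivially on $\M_j$, the map $m_j$ takes values in $A(\widehat E_j)$. Let $\Sigma_j$ be the simplicial set of $\pi$-equivariant maps $\widetilde X\times\Delta^\bullet\to\widehat E_j$ over $\widetilde X$. The section $s$ gives a vertex $s_j$. The map $\Sigma_j\to\Sec(E_j)$ is a regular covering of a union of components, with group $D^\pi$. Thus
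$$G_j:=\pi_1(\Sec(E_j),s_j)=\pi_1(\Sigma_j,s_j;D^\pi).$$

The rule $\sigma\mapsto\sigma^*\circ m_j$ defines $D^\pi$-equivariant maps $\mu\colon\Sigma_j\to\cS_j$, compatible with the towers. A path from $s_j$ to $ts_j$ gives, over $x_0$, a loop representing $t$ in $K(D,1)$. The period of $\omega_1$ on this loop is $t$. So $\mu$ induces a homomorphism $G_j\to\G_j$. We prove the following statements by induction on $j$.
\begin{enumerate}
\item[(a)] $\pi_q(\Sigma_j,s_j)\otimes\Q\to\pi_q(\cS_j,\varphi_j)$ is an isomorphism for $q\geq2$.
\item[(b)] The kernel of $G_j\to\G_j$ is locally finite.
\item[(c)] If $Y$ has finite torsion orbits, every element of $\G_j$ has a power in $\mu(G_j)$.
\end{enumerate}
For $j=1$, the fibres of $\widehat E_1\to\widetilde X$ are contractible, and so is $\Sigma_1$. By \eqref{eq:fibre}, the components of $\cS_1$ are aspherical, and $\alpha\mapsto\bar\alpha$ identifies their fundamental groups with $D_\Q^\pi$. Hence $G_1\cong D^\pi\cong\G_1$. Now let $j\geq2$, and put $L=L_j$ and $n=n_j$.

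\smallskip
\emph{Case 1: $n=1$ and $L$ is of type} (T). Here $\cS_j=\cS_{j-1}$. The fibres of $E_j$ and $E_{j-1}$ over $X$ are aspherical, say with fundamental groups $Q$ and $Q/L$. So the components of $\Sigma_j$ and $\Sigma_{j-1}$ are aspherical, and $G_j=Q^\pi$ and $G_{j-1}=(Q/L)^\pi$. This gives (a) and (b).

For (c), it suffices to show that each $g\in(Q/L)^\pi$ has a power that lifts to $Q^\pi$. Lift $g$ to $\gamma\in Q$. For $x$ in a finite generating set of $\pi$, write $x(\gamma)=\gamma\ell_x$ with $\ell_x\in L$. The $\gamma$-conjugates of the $\ell_x$ are finite in number, so they generate a finite group. This group contains $\gamma^{-k}x(\gamma^k)$ for all $k\geq1$. Hence there are $k<k'$ such that $\gamma^{-k}x(\gamma^k)=\gamma^{-k'}x(\gamma^{k'})$ for every generator $x$. Then $\gamma^{k'-k}\in Q^\pi$.

\smallskip
\emph{Case 2: all other stages.} Here $L$ is abelian and $V_j=L\otimes\Q$. Let $\Phi$ be the fibre of $\Sigma_j\to\Sigma_{j-1}$ over $s_{j-1}$. It is the space of sections of a fibration over $X$ with fibre $K(L,n)$. Taking $s_j$ as base point, we have $\pi_i(\Phi)=H^{n-i}(X;L)$ for $i\geq0$.

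Pull $\omega_j$ back to this fibration and subtract its restriction to the section $s_j$. The result is a closed form that vanishes on the section and restricts to the fundamental class of the fibre. So the map from $\Phi$ to the fibre \eqref{eq:fibre} induces, up to sign, the coefficient homomorphisms
\begin{equation}\label{eq:coefficients}
H^{n-i}(X;L)\longrightarrow H^{n-i}(X;V_j)=H^{n-i}(X;L)\otimes\Q.
\end{equation}
The last equality uses the finiteness of $X$. Statement (a) now follows from the five lemma.

By the homotopy sequence of the Borel constructions, the kernel $P$ of $G_j\to G_{j-1}$ is the cokernel of $\pi_2(\Sigma_{j-1})\to H^{n-1}(X;L)$. Likewise, the kernel of $\G_j\to\G_{j-1}$ is the cokernel of $\pi_2(\cS_{j-1})\to H^{n-1}(X;V_j)$. By (a) and \eqref{eq:coefficients}, the latter is the finite-dimensional space $P\otimes\Q$. So the kernel of $G_j\to\G_j$ is an extension of a locally finite group by the torsion subgroup of $P$. This proves (b).

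For (c), let $h\in\G_j$. After replacing $h$ by a power, we may assume that its image in $\G_{j-1}$ is $\mu(g)$ for some $g\in G_{j-1}$. The element $g$ acts on $\pi_0(\Phi)=H^n(X;L)$, and it lifts to $G_j$ exactly when it fixes $0$. By naturality of difference classes, this action has the form $b\mapsto\gamma_*b+c$. Here $\gamma$ is the value of the loop $g$ at $x_0$, acting on the coefficients $L$.

Since $\mu(g)$ lifts to $\G_j$, the class $c$ maps to zero under \eqref{eq:coefficients}. So $c$ is a torsion class. The automorphism $\gamma_*$ has finite orbits on the torsion subgroup of $H^n(X;L)$. In type (F) this holds because that subgroup is a subquotient of some $\Q^k$. In type (T) it holds because $\gamma$ has finite orbits on $L$, and hence on the cochains of the finite complex $X$. By Lemma~\ref{lem:orbits}, a power of $g$ fixes $0$, and so lifts to some $g'\in G_j$.

Replacing $h$ by the same power, we have $h=v\,\mu(g')$ with $v\in P\otimes\Q$. Let $g'$ act on $P\otimes\Q$ by conjugation. Then
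$$h^k=\big(v+g'v+\cdots+g'^{\,k-1}v\big)\,\mu(g')^k.$$
Apply Lemma~\ref{lem:orbits} to the map $b\mapsto g'b+v$ on $(P\otimes\Q)/\mu(P)$. It shows that the sum in parentheses lies in $\mu(P)$ for some $k\geq1$. Then $h^k\in\mu(G_j)$, which proves (c).

\smallskip
The theorem follows from the case $j=r$, together with \eqref{eq:Berglund} and Theorem~\ref{thm:algebra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E=X\times Y$ and $s=(1,f)$, so that $\Sec(E)=\map(X,Y)$. The product of $X$ with an adapted tower for $Y$ is an adapted tower for $E$, and $A\otimes\M_Y$ is a model of it. For this model $H_q(\varphi)=H_q(f)$ and $R_s=R_f$. Now apply Theorem~\ref{thm:sections}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The ``if'' parts follow from Theorem~\ref{thm:main}, since in (b) the group $D$ is trivial. For the converses, write $\langle\M_Y\rangle$ for the simplicial set $\cS$ in the case where $X$ is a point. There is an equivariant map $\widetilde Y/K\to\langle\M_Y\rangle$. By \eqref{eq:Berglund}, the homotopy groups of $\langle\M_Y\rangle$ are torsion-free.

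\smallskip
(a) Suppose that $\gamma\in\Gamma$ has an infinite orbit on an element $a$, where either $n\geq2$ and $a\in\pi_n(Y)$ is torsion, or $n=1$ and $a\in\tau(\Gamma)$. We use the model in degrees at most $n+2$.

When $n=1$, we may assume that $a$ lies in the subgroup $\tau'\leq\tau(\Gamma)$ that acts trivially on $\M_Y$ and on $\pi_2(Y)\otimes\Q$. Indeed, $\tau'$ is normal in $\Gamma$ and has finite index in $\tau(\Gamma)$. After replacing $\gamma$ by a power, we therefore have $a'=a^{-1}\gamma(a)\in\tau'$. The orbit of $a'$ is infinite. For otherwise it would generate a finite group $B$, and the elements $\gamma^k(a)=a\,a'\,\gamma(a')\cdots\gamma^{k-1}(a')$ would all lie in $aB$. So we may replace $a$ by $a'$.

Let $X=S^1\vee S^n$. Let $f=(\gamma,a)$, and let $f'=(\gamma,0)$ be constant on the second sphere. Both maps induce the same action of $\pi$ on $\M_Y$. The class $a$ lifts to a torsion element of $\pi_n(\widetilde Y/K)$, so it becomes trivial in $\langle\M_Y\rangle$. Extending a null-homotopy equivariantly over $\widetilde X$ gives a homotopy from $\M_f$ to $\M_{f'}$. Hence $\dim\ker R_f=\dim\ker R_{f'}$.

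The evaluation fibration gives an exact sequence
$$\pi_2(Y)\to\pi_2(Y)\oplus\pi_{n+1}(Y)\to\pi_1(\map(X,Y;f))\to C(\gamma)\cap\Gamma_a\to1,$$
where $C(\gamma)$ is the centralizer of $\gamma$ and $\Gamma_a$ is the stabilizer of $a$. The first map is given by the Whitehead products with $\gamma$ and $a$ \cite{Wh}. Its second component is rationally zero, so its cokernel has the same rank for $f$ as for $f'$. For $f'$ the last group is $C(\gamma)$. The infinite cyclic group $\langle\gamma\rangle$ is central in $C(\gamma)$ and meets $\Gamma_a$ trivially, so $\rank(C(\gamma)\cap\Gamma_a)<\rank(C(\gamma))$. Thus the rank for $f$ is strictly smaller than the rank for $f'$, which is at most $\dim\ker R_f$.

\smallskip
(b) Suppose that the rank always equals $\dim H_1(f)$. By Theorem~\ref{thm:main}, we then always have $R_f=0$ and equality in that theorem. By (a), $Y$ has finite torsion orbits. Assume that $\Gamma$ acts on the generators $W^n$ of degree $n$ through an infinite group. We construct a map $f\colon S^n\to Y$ with $R_f\neq0$, again using the model in degrees at most $n+2$.

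Some $t\in D$ has an eigenvalue on $(W^n)^*$ that is not a root of unity. The eigenspaces for all such eigenvalues sum to a nonzero rational subspace $U$. The Lie algebra $\mathfrak u=(W^1)^*$ acts on $(W^n)^*$ through the quadratic part of $d$. Since $d(W_j)\subseteq\M_{j-1}$, this action has the following property:
\begin{equation}\label{eq:triangular}
\text{if $a$ vanishes on $W_i$ for $i<j$, then $\mathfrak u\cdot a$ vanishes on $W_i$ for $i\leq j$.}
\end{equation}
Let $x\in\mathfrak u$ be evaluation at $t$ on $W_1=\Hom(D,\Q)$, and zero on the other $W_j$. It is fixed by $D$, so it preserves $U$. It acts nilpotently by \eqref{eq:triangular}. Hence $x\cdot a=0$ for some nonzero $a\in U$. Note that $a$ vanishes on $W_1$, where $t$ acts trivially.

Apply Theorem~\ref{thm:sections} with $X$ a point. After multiplying $a$ by a positive integer, it gives a map $f\colon S^n\to Y$ that lifts to $\widetilde Y/K$ and represents $a$ (or $\exp a$, if $n=1$) in $\pi_n\langle\M_Y\rangle$. In particular $\pi$ acts trivially on $\M_Y$. So we may compute with derivations into $H^*(S^n;\Q)=\Q\oplus\Q e$, along the map $w\mapsto a(w)e$. We find that $H_0(f)=(W^n)^*/\mathfrak u\cdot a$, that $x$ is a cycle of degree one with $\bar x=t$, and that $R_f(x)$ is the class of $\pm(\log t)\,a$.

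Let $j$ be least such that $a|_{W_j}\neq0$. No power of $t$ fixes $a|_{W_j}$, so $(\log t)\,a$ is nonzero on $W_j$. By \eqref{eq:triangular}, $\mathfrak u\cdot a$ vanishes on $W_j$. Thus $R_f(x)\neq0$, a contradiction.
\end{proof}

\section{Consequences and Examples}\label{sec:consequences}

Example~\ref{ex:units} shows that $\LL$ cannot be replaced by $\R$ in general. In the polycyclic case it can, and the rank becomes a matter of real linear algebra. For $t\in D$, let $\log|t|$ be the derivation of $\M_Y\otimes\R$ that multiplies the complex $\lambda$-eigenspace of $t$ by $\log|\lambda|$. Extend this linearly to $D\otimes\R$, and define
$$R_f^\R\colon H_1(f)\otimes\R\to H_0(f)\otimes\R,\qquad R_f^\R[\theta]=\big[\M_f\circ\log|\bar\theta|\big].$$

\begin{theorem}\label{thm:real}
Let $X$ be a finite connected complex. Suppose that $\pi_1(Y)$ is virtually polycyclic and that $\pi_n(Y)$ is finitely generated for $n\geq2$. Then for every $f\colon X\to Y$,
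$$\rank\big(\pi_1(\map(X,Y;f))\big)=\dim_\R\ker R_f^\R.$$
\end{theorem}

\begin{proof}
Let $\chi_1,\dots,\chi_k$ be a Galois-stable generating set for the characters of $T/T_\varphi$. Define $\ell\colon D^\pi\to\R^k$ by $\ell(t)=(\log|\chi_i(t)|)_i$, and extend it linearly to $D^\pi\otimes\R$. By Proposition~\ref{prop:stabilizer}(ii), we have $R_f^\R[\theta]=0$ if and only if $\ell(\bar\theta)=0$.

Each $L_j$ is finitely generated, so the eigenvalues of $D$ on $W$ are algebraic units. Hence the $\chi_i(t)$ are algebraic units of bounded degree, and the Galois group permutes them. There are only finitely many algebraic integers of bounded degree whose conjugates all lie in a given bounded set. It follows that $\ell(D^\pi)$ is discrete, and that $\ell(t)=0$ exactly when all the $\chi_i(t)$ are roots of unity. The latter means that a power of $t$ lies in $D_\varphi$.

A discrete subgroup of $\R^k$ has a basis that is linearly independent over $\R$. So the kernel of $\ell$ on $D^\pi\otimes\R$ is $D_\varphi\otimes\R$. By \eqref{eq:kernel}, $\ker R_f^\R=(\ker R_f)\otimes\R$, and Theorem~\ref{thm:main} applies.
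\end{proof}

We next allow $\Gamma$ to be arbitrary. Let $C$ be the centralizer of $f_\#(\pi)$ in $\Gamma$. Evaluation at $x_0$ gives a homomorphism $\varepsilon\colon\pi_1(\map(X,Y;f))\to C$. For a subgroup $C'\leq C$, the homomorphism $\pi\times C'\to\Gamma$ induces a map $X\times K(C',1)\to K(\Gamma,1)$. Let $E$ be the homotopy pullback of $Y\to K(\Gamma,1)$ along this map. Then $E$ fibres over $X$, its fibre is the covering $Y'$ of $Y$ with fundamental group $C'$, and $f$ determines a section $s$.

\begin{theorem}\label{thm:centralizer}
Let $X$ be a finite connected complex, and let $Y$ be connected with $\pi_n(Y)\otimes\Q$ finite dimensional for $n\geq2$. If $C'\leq C$ has finite rank and $Y'$ has finite torsion orbits, then
$$\rank\big(\varepsilon^{-1}(C')\big)=\dim_\Q\ker R_s.$$
In particular, if the higher homotopy groups of $Y$ are finitely generated and $C$ is virtually polycyclic, then the choice $C'=C$ gives the rank of $\pi_1(\map(X,Y;f))$.
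\end{theorem}

\begin{proof}
The space $\Sec(E)$ is the homotopy pullback of
$$\map(X,K(C',1))\longrightarrow\map(X,K(\Gamma,1))\longleftarrow\map(X,Y).$$
By Gottlieb's description of maps into aspherical spaces \cite{Go}, the left-hand map is $K(C',1)\to K(C,1)$ on the relevant components. Hence $\pi_1(\Sec(E),s)=\varepsilon^{-1}(C')$. Now apply Theorem~\ref{thm:sections}.
\end{proof}

For instance, $C$ is virtually cyclic whenever $\Gamma$ is word-hyperbolic and $f_\#(\pi)$ is infinite. We end with two calculations.

\begin{example}
Let $Y$ be the torus bundle over $S^1$ whose monodromy is the matrix of Example~\ref{ex:torus}, and let $f$ be the identity map. The model is $\Lambda(z,w_1,w_2)$, with all generators in degree one and $d=0$. The space $H_1(f)=H^0(Y;(W^1)^*)$ is spanned by the derivation $z\mapsto1$. Let $w_\pm$ be the eigenvectors of the monodromy. The regulator of this derivation is, up to sign, the class of
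$$(w_+\otimes w_+^*-w_-\otimes w_-^*)\otimes[\lambda]$$
in $H^1(Y;(W^1)^*)\otimes\LL$. It is nonzero by Proposition~\ref{prop:model}, since $d=0$. So the rank is $0$. This agrees with the fact that $\pi_1(\map(Y,Y;1))$ is the centre of $\pi_1(Y)$, which is trivial.
\end{example}

\begin{example}
For nilpotent spaces, the rank is largest on the component of the constant map \cite{LS}. This fails in general. Let $X=\R P^2\times S^1$ and $Y=\R P^4$, and let $f$ be the projection to $\R P^2$ followed by the inclusion. In the relevant degrees the model of $Y$ has a single generator, of degree $4$, on which $\Gamma=\Z/2$ acts by $-1$. So the regulator vanishes. The space $H_1(f)$ is the top cohomology of $X$ twisted by the orientation character, and $\pi_1(\map(X,Y;f))$ has rank $1$. For the constant map we get $H^3(X;\Q)=0$, and the rank is $0$.
\end{example}

\end{document}
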